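\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tg}{\mathbf{t}}

\begin{document}
\title[Exponential mixing for stochastic $\Phi$-Laplace equations]{Exponential mixing for the stochastic singular $\Phi$-Laplace equation}
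\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular $\Phi$-Laplace equation with additive, arbitrarily degenerate Wiener noise mixes exponentially fast, and that the gradient has an exponential moment under the invariant measure. This holds under the hypotheses for which Seib, Stannat and T\"olle obtained polynomial rates, which include the stochastic curve shortening flow. It also holds in every dimension $d$ if the noise takes values in $W^{1,r}_0$ with $r$ large enough. For the $p$-Laplace equation, $1<p<2$, the condition is $r\ge2\vee\frac{(2-p)d}{2}$, and we show that it is sharp among exponents $r\ge2$. For noise in $L^2$ we obtain exponential mixing when $p\ge\frac{2d}{d+2}$, and show that below this exponent an invariant measure need not exist. These results answer questions of Barrera and T\"olle and of Sritharan.
\end{abstract}

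\maketitle

\section{Introduction}

If the drift of a stochastic evolution equation with additive noise is strongly monotone, then two solutions driven by the same noise approach each other exponentially fast, and exponential convergence to equilibrium follows \cite{DPZ}. For singular diffusions this argument fails. The diffusivity is small where the gradient is large, and the noise keeps producing large gradients. We show that exponential convergence nevertheless holds, and we determine, for the $p$-Laplace equation, how much spatial regularity of the noise it requires.

Let $\Ocal\subset\R^d$, $d\ge1$, be a bounded convex domain with piecewise $C^2$-boundary. We consider
\begin{equation}\label{eq:spde}
dX_t=\div[\phi(\nabla X_t)]\,dt+B\,dW_t,\qquad X_t|_{\partial\Ocal}=0,\qquad X_0=u\in H:=L^2(\Ocal),
\end{equation}
where $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, and
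\[
\phi(z)=\psi(|z|)\frac{z}{|z|},\qquad\phi(0)=0,
\]
with $\psi$ increasing. The operator $B$ may have finite rank and may have any size. The loss of diffusivity is measured by an exponent $s$ with $\psi'(\rho)\ge c(1+\rho)^{-s}$. We have the following models in mind.

\subsubsection*{Singular $p$-Laplace equation}
Here $\psi(\rho)=|\rho|^{p-2}\rho$ with $1<p<2$, and $s=2-p$.

\subsubsection*{Curve shortening flow}
Here $d=1$, $\psi=\arctan$ and $s=2$. The drift is $\partial_{xx}X/(1+(\partial_xX)^2)$.

\subsubsection*{Further examples}
The shear-thinning law $\psi(\rho)=(1+\rho^2)^{(p-2)/2}\rho$, $1<p<2$, has $s=2-p$. The logarithmic law $\psi(\rho)=\operatorname{sgn}(\rho)\log(1+|\rho|)$ has $s=1$.

\subsection*{Long-time behavior}
Write $X^u$ for the solution of \eqref{eq:spde}, $P_tf(u)=\E f(X^u_t)$ for its semigroup, and $P_t^*$ for the dual semigroup on measures. Let $\Wcal_m$ be the Wasserstein distance of order $m$ over $H$.

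For the curve shortening flow, Es-Sarhir and von Renesse \cite{ESvR} proved unique ergodicity, and the rate $t^{-1/4}$ was obtained in \cite{ESvRS}. Liu and T\"olle \cite{LT} found polynomial rates for the $p$-Laplace equation with $p>\frac{2d}{d+2}$ and noise in $H$. Gess and T\"olle \cite{GT16} proved ergodicity in all dimensions, for Neumann conditions and regular noise, without a rate.

The work closest to ours is that of Seib, Stannat and T\"olle \cite[Theorem 1.2]{SST}. They assume $s\le2\wedge\frac4d$ and that $B$ is Hilbert--Schmidt into $H^1_0(\Ocal)$. With $s^*=(2-s)\vee\frac{4-s}{2+s}$, they obtain a unique invariant measure with moments of order $s^*$ in $H^1_0(\Ocal)$ and in certain second-order Sobolev spaces. They also obtain the rate $t^{-s^*/s}$ for $|P_tf(u)-P_tf(v)|$, for H\"older functions $f$ with a restricted exponent.

Recently, Barrera and T\"olle \cite{BT} showed that, for the $p$-Laplace equation with $\frac{2d}{d+2}<p<2$, the convergence in $\Wcal_m$ is faster than any power of $t$. They ask whether the mixing times are logarithmic, and how the restrictions on the dimension can be relaxed. Sritharan \cite{Sri} lists exponential mixing of the curve shortening flow as open. The exponential rates of Wang \cite{Wang} for nonlinear monotone equations require non-degenerate noise.

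We work under the following hypotheses.

\begin{assumption}\label{assu}
Let $r\in[2,\infty)$ and $E:=W^{1,r}_0(\Ocal)$, with $\|u\|_E:=\|\nabla u\|_{L^r}$.
\begin{enumerate}
\item[(C)] $\psi\in W^{1,1}_{\mathrm{loc}}(\R)$ is odd, and there are $s\in(0,2]$, $c_*\in(0,1]$ and $C_*>0$ such that $\psi'(\rho)\ge c_*(1+\rho)^{-s}$ and $\psi(\rho)\le C_*(1+\rho)$ for a.e.\ $\rho>0$.
\item[(B$_r$)] $BW$ is a Wiener process with values in $E$.
\item[(D$_r$)] $r\ge\frac{sd}{2}$. If $s=2$ and $d\ge3$, then $r>d$.
\end{enumerate}
\end{assumption}

Condition (C) follows from (C1)--(C4) of \cite{SST}. For $r=2$, condition (B$_r$) says that $B\in L_2(U,H^1_0(\Ocal))$, and (D$_r$) says that $s\le\frac4d$, which is (C6) of \cite{SST}. So the case $r=2$ contains the whole setting of \cite[Theorem 1.2]{SST}. For any $d$ and $s$, (D$_r$) holds once $r$ is large.

\begin{thm}\label{thm:main}
Under Assumption \ref{assu} there are $\eps,\lambda,C>0$ with the following properties.
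\begin{enumerate}
\item[(i)] $\{P_t\}$ has a unique invariant Borel probability measure $\mu$ on $H$, and $P_t^*\nu\to\mu$ weakly for every Borel probability measure $\nu$ on $H$. Moreover, $\mu(E)=1$ and
\[
\int\exp(\eps\|u\|_E)\,\mu(du)<\infty.
\]
\item[(ii)] For $u,v\in E$ and $t\ge C(1+\|u\|_E+\|v\|_E)$,
\[
\P\big(\|X^u_t-X^v_t\|_H>e^{-\lambda t}\|u-v\|_H\big)\le e^{-\lambda t},
\]
and for every $\beta\in(0,1]$ and every bounded $f:H\to\R$ with finite $\beta$-H\"older seminorm $|f|_\beta$,
\[
|P_tf(u)-P_tf(v)|\le2|f|_\beta\,e^{-\beta\lambda t}\|u-v\|_H^\beta.
\]
Also, $\limsup_{t\to\infty}t^{-1}\log\|X^u_t-X^v_t\|_H\le-\lambda$ almost surely.
\item[(iii)] For every $m\ge1$ there is $C_m$ such that, for $u\in E$ and $t\ge C(1+\|u\|_E)$,
\[
\Wcal_m(P_t^*\delta_u,\mu)\le C_me^{-\lambda t/m}.
\]
\end{enumerate}
\end{thm}

By (iii), the time needed to come within distance $\eta<1$ of $\mu$ is at most a constant times $1+\|u\|_E+\log(1/\eta)$. For the $p$-Laplace equation in low dimensions, neither convexity nor differentiability of the noise is needed.

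\begin{thm}\label{thm:rough}
Let $\Ocal$ be any bounded open set, $\psi(\rho)=|\rho|^{p-2}\rho$ with $1<p<2$ and $p\ge\frac{2d}{d+2}$, and $B\in L_2(U,H)$. Then (i)--(iii) of Theorem \ref{thm:main} hold with $E=H$.
\end{thm}

For the $p$-Laplace equation, the conditions on the dimension in both theorems cannot be weakened.

\begin{thm}\label{thm:sharp}
Let $\Ocal$ be as in \eqref{eq:spde}, let $\psi(\rho)=|\rho|^{p-2}\rho$ with $1<p<2$, and let $U=\R$ and $BW_t=gW_t$.
\begin{enumerate}
\item[(i)] If $2\le r<\frac{(2-p)d}{2}$, there are $g\in W^{1,r}_0(\Ocal)$ and $c,\alpha>0$ such that
\[
\Wcal_1(P_t^*\delta_0,P_{2t}^*\delta_0)\ge ct^{-\alpha}\quad\text{for all large }t.
\]
In particular, $P_t^*\delta_0$ does not converge exponentially fast to any measure.
\item[(ii)] If $p<\frac{2d}{d+2}$, there is $g\in L^2(\Ocal)$ for which no invariant probability measure on $H$ exists. If $p<\frac{2d-4}{d+2}$, such a $g$ can be found in $H^1_0(\Ocal)$.
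\end{enumerate}
\end{thm}

Thus, for the $p$-Laplace equation, the condition $s\le\frac4d$ of \cite{SST} is exactly the condition under which every noise in $H^1_0(\Ocal)$ gives exponential mixing.

Two solutions contract at a fixed rate while their gradients are bounded in $L^r$. It therefore suffices to show that each solution spends three quarters of its time in a ball of $E$, outside an event of exponentially small probability. Pairing a Lyapunov function with contraction on its sublevel sets is a familiar scheme \cite{HMS}, and exponential bounds from a drift condition go back at least to \cite{Hajek}. The difficulty is to find the Lyapunov function. When $s>1$, the usual second-order estimate gives $\|\nabla X\|_{L^r}$ a drift that vanishes at infinity. We use instead a smoothed version of $\|\nabla X\|_{L^r}+\|X\|_{L^q}$, for a suitable $q$. The second term decreases at a fixed speed when it is large. When it is bounded, a large gradient must oscillate or concentrate, and then the first term decreases quickly.

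\subsection*{Structure of the paper}
Section \ref{sec:prelim} recalls the solution theory and sets up an implicit time discretization, on which we carry out the estimates. Section \ref{sec:stab} contains the contraction estimate. The Lyapunov function is constructed in Section \ref{sec:mom}. Theorems \ref{thm:main} and \ref{thm:rough} are proved and applied in Section \ref{sec:decay}, and Theorem \ref{thm:sharp} is proved in Section \ref{sec:opt}.

\section{Preliminary results}\label{sec:prelim}

We write $\|\cdot\|_m$ for the norm of $L^m(\Ocal)$, and $V=H^1_0(\Ocal)$ with $(u,v)_V=\int\nabla u\cdot\nabla v\,dx$. The norm $\|\cdot\|_E$ is set to $+\infty$ on $H\setminus E$, which makes it lower semicontinuous on $H$. Constants $c,C>0$ may change from line to line. They never depend on the time step $h$ or on the regularization introduced below. In this section we assume (C), but not (D$_r$).

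\subsection{Existence and uniqueness of solutions}
Define $A:V\to V^*$ by $\langle Au,v\rangle=\int\phi(\nabla u)\cdot\nabla v\,dx$. This operator is monotone and continuous, and $\|Au\|_{V^*}\le C(1+\|u\|_V)$. We use the following result of Gess and T\"olle \cite[Theorems 4.4 and 4.6]{GT14}, see also \cite[Section 2.1]{SST}.

\begin{thm}\label{thm:ex}
If $u\in V$ and $B\in L_2(U,V)$, there is a unique adapted process $X^u$, belonging to $L^2(\Omega;C([0,T];H))\cap L^2(\Omega\times(0,T);V)$ for every $T$, such that
\[
X^u_t=u-\int_0^tAX^u_\tau\,d\tau+BW_t\quad\text{in }V^*.
\]
If such data converge in $H\times L_2(U,H)$, the solutions converge in $L^2(\Omega;C([0,T];H))$. The limit depends only on the limiting data and is called the generalized solution.
\end{thm}

These solutions define a Markov semigroup $\{P_t\}$ on $C_b(H)$ \cite{GT14}. By monotonicity of $A$, for all $u,v\in H$,
\begin{equation}\label{eq:nonexp}
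t\mapsto\|X^u_t-X^v_t\|_H\quad\text{is almost surely non-increasing.}
\end{equation}

\subsection{Discussion of the assumptions}
Put $\sigma:=s\wedge1$.

\begin{lem}\label{lem:reg}
There are odd functions $\psi_n\in C^\infty(\R)$, converging to $\psi$ locally uniformly, such that $\frac1n\le\psi_n'\le n+1$ and
\begin{equation}\label{eq:eig}
\psi_n'(\rho)\ge c(1+\rho)^{-s},\qquad\frac{\psi_n(\rho)}{\rho}\ge c(1+\rho)^{-\sigma},\qquad\rho>0.
\end{equation}
Moreover,
\begin{equation}\label{eq:mono}
(\phi(x)-\phi(y))\cdot(x-y)\ge c(1+|x|+|y|)^{-s}|x-y|^2,\qquad x,y\in\R^d.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta_n$ be an even mollifier supported in $[-\frac1n,\frac1n]$. Define $\psi_n$ by $\psi_n(0)=0$ and $\psi_n'=\eta_n*(\psi'\wedge n)+\frac1n$. Then $\psi_n'\to\psi'$ in $L^1_{\mathrm{loc}}$ and $\psi_n'(\rho)\ge c_*(2+|\rho|)^{-s}$. Integration gives $\psi_n(\rho)\ge c\rho(1+\rho)^{-s}$. Since $s\le2$, it also gives $\psi_n(\rho)\ge c\int_0^\rho(1+a)^{-2}\,da=c\rho/(1+\rho)$. This proves \eqref{eq:eig}.

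The field $\phi_n(z)=\psi_n(|z|)z/|z|$ is smooth. The symmetric matrix $D\phi_n(z)$ has the eigenvalue $\psi_n'(|z|)$ in the direction of $z$, and the eigenvalue $\psi_n(|z|)/|z|$ on $z^\perp$. Hence $D\phi_n(z)\ge c(1+|z|)^{-s}I$. Integrating along a segment and letting $n\to\infty$ gives \eqref{eq:mono}.
\end{proof}

In particular, condition (C5) of \cite{SST} holds automatically. The minimal surface law $\psi(\rho)=\rho(1+\rho^2)^{-1/2}$ is listed among the examples of \cite{SST}, but it has $\psi'(\rho)=(1+\rho^2)^{-3/2}$ and so needs $s=3$. It satisfies neither (C4) of that paper nor our condition (C), and we do not treat it.

\subsection{The resolvent}
Fix $h>0$. By a \emph{smooth problem} we mean
\begin{equation}\label{eq:smooth}
u-h\div\phi_n(\nabla u)=f\ \text{ in }\Ocal',\qquad u=0\ \text{ on }\partial\Ocal',
\end{equation}
where $\Ocal'\subset\Ocal$ is a smooth convex domain and $f\in C_c^\infty(\Ocal')$. The equation is uniformly elliptic with smooth coefficients, so it has a unique solution $u\in C^\infty(\overline{\Ocal'})$ \cite[Chapters 6 and 15]{GiT}. We extend $u$ by zero, so that the Sobolev inequalities of $\Ocal$ apply to it. For $u\in E$ put
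\[
\omega_u:=(1+|\nabla u|^2)^{1/2},\qquad N(u):=\|\omega_u\|_r,
\]
and for the solution of a smooth problem put
\[
\Dcal(u):=\int_{\Ocal'}\omega_u^{r-2}\tr\big(D^2u\,D\phi_n(\nabla u)\,D^2u\big)\,dx\ \ge\ c\int_{\Ocal'}\omega_u^{r-2-s}|D^2u|^2\,dx.
\]
The next lemma uses the classical fact that boundary terms have a good sign on convex domains, compare \cite{CM}. For $r=2$, the quantity $\Dcal$ is the dissipation used in \cite{ESvRS,SST}.

\begin{lem}\label{lem:bern}
The solution of a smooth problem satisfies
\begin{gather}
\int\omega_u^{r-2}\,\nabla u\cdot\nabla(f-u)\,dx\ge h\Dcal(u),\label{eq:bern}\\
N(f)\ge N(u)+hN(u)^{1-r}\Dcal(u).\label{eq:Ndec}
\end{gather}
\end{lem}

\begin{proof}
Let $G(z)=(1+|z|^2)^{(r-2)/2}z$ and $a=D\phi_n(\nabla u)$, and let $\nn$ be the outer normal of $\Ocal'$. Since $\partial_i(f-u)=-h\div(a\nabla\partial_iu)$, the left side of \eqref{eq:bern} equals
\[
h\int_{\Ocal'}\tr\big(DG(\nabla u)\,D^2u\,a\,D^2u\big)\,dx-h\int_{\partial\Ocal'}\big(a\,D^2u\,G(\nabla u)\big)\cdot\nn\,dS.
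\]
The first term is at least $h\Dcal(u)$, because $DG(\nabla u)\ge\omega_u^{r-2}I$.

On $\partial\Ocal'$ we have $\nabla u=u_\nn\nn$, so the boundary integrand is $\omega_u^{r-2}u_\nn\psi_n'(u_\nn)u_{\nn\nn}$. There we also have $\Delta u=u_{\nn\nn}+\mathcal Hu_\nn$, where $\mathcal H\ge0$ is the sum of the principal curvatures. Since $u=f=0$ on the boundary, the equation gives
\[
0=\div\phi_n(\nabla u)=\psi_n'(u_\nn)u_{\nn\nn}+\mathcal H\psi_n(u_\nn)\quad\text{on }\partial\Ocal'.
\]
So the boundary integrand equals $-\omega_u^{r-2}\mathcal Hu_\nn\psi_n(u_\nn)\le0$, which proves \eqref{eq:bern}. Finally, H\"older's inequality and \eqref{eq:bern} give
\[
N(f)N(u)^{r-1}\ge\int_\Ocal\omega_u^{r-2}(1+\nabla u\cdot\nabla f)\,dx\ge N(u)^r+h\Dcal(u).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:res}
For $f\in E$ there is a unique $u=:J_hf\in V$ with $u+hAu=f$. It is a weak limit in $E$ of solutions $u_n$ of smooth problems whose data $f_n$ converge to $f$ in $E$. The map $J_h$ is non-expansive in $H$, and
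\begin{equation}\label{eq:res}
N(J_hf)\le N(f),\qquad\|J_hf\|_V^2+\|f-J_hf\|_V^2\le\|f\|_V^2.
\end{equation}
\end{lem}

\begin{proof}
Uniqueness and non-expansiveness follow from monotonicity. Choose $f_n\in C_c^\infty(\Ocal)$ with $f_n\to f$ in $E$. Choose smooth convex domains $\Ocal_n\subset\Ocal$ that contain the support of $f_n$ and eventually contain each compact subset of $\Ocal$. Let $u_n$ solve the smooth problem for $(\Ocal_n,\phi_n,f_n)$. By \eqref{eq:Ndec}, a subsequence converges to some $u$, weakly in $E$ and strongly in $H$, and $N(u)\le N(f)$.

For $\zeta\in C_c^\infty(\Ocal)$ and large $n$, monotonicity of $\phi_n$ gives
\[
(u_n-f_n,\zeta-u_n)_H+h\int\phi_n(\nabla\zeta)\cdot\nabla(\zeta-u_n)\,dx\ge0.
\]
In the limit, $(u-f,\zeta-u)_H+h\langle A\zeta,\zeta-u\rangle\ge0$, and this extends to all $\zeta\in V$. Taking $\zeta=u+\tau v$ with $v\in V$ and letting $\tau\downarrow0$ shows that $u+hAu=f$. By \eqref{eq:bern} with exponent $2$, we have $\|u_n\|_V^2\le(u_n,f_n)_V$. Hence $(u,f-u)_V\ge0$, which is the second inequality in \eqref{eq:res}.
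\end{proof}

\subsection{Time discretization}
Assume (B$_r$). For $u\in E$ define
\begin{equation}\label{eq:scheme}
Y^u_0=u,\qquad Y^u_{k+1}=J_h(Y^u_k+\xi_k),\qquad\xi_k:=B(W_{(k+1)h}-W_{kh}).
\end{equation}

\begin{lem}\label{lem:conv}
Let $T>0$ and $h=T/n$. Then $\E\|Y^u_n-X^u_T\|_H^2\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Drop the index $u$ and put $Z_k=Y_k-BW_{kh}$. Then $Z_{k+1}-Z_k=Y_{k+1}-(Y_k+\xi_k)=-hAY_{k+1}$. By \eqref{eq:res}, for $k\le n$,
\begin{equation}\label{eq:Vbound}
\E\|Y_k\|_V^2+\sum_{j<k}\E\|Z_{j+1}-Z_j\|_V^2\le\|u\|_V^2+T\|B\|_{L_2(U,V)}^2.
\end{equation}
Let $\hat Z_t$ be the piecewise linear interpolation of the points $(kh,Z_k)$, and let $e_t=\hat Z_t-(X_t-BW_t)$. For $kh<t<(k+1)h$ we have
\[
e_t'=-(AY_{k+1}-AX_t),\qquad e_t=Y_{k+1}-X_t+\Theta_t,
\]
where $\Theta_t=\hat Z_t-Z_{k+1}-B(W_{(k+1)h}-W_t)$. By \eqref{eq:Vbound}, $\E\int_0^T\|\Theta_t\|_V^2\,dt\le Ch$. Monotonicity gives
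\[
\tfrac12\tfrac{d}{dt}\|e_t\|_H^2\le\|AY_{k+1}-AX_t\|_{V^*}\|\Theta_t\|_V.
\]
The first factor is bounded in $L^2(\Omega\times(0,T))$ uniformly in $h$, by \eqref{eq:Vbound} and Theorem \ref{thm:ex}. Since $e_0=0$ and $e_T=Y_n-X_T$, we get $\E\|Y_n-X_T\|_H^2\le Ch^{1/2}$, with $C$ depending on $u$ and $T$.
\end{proof}

We shall also use the $2$-smoothness of $L^m(\Ocal;\R^k)$ for $2\le m<\infty$:
\begin{equation}\label{eq:2smooth}
\|x+y\|_m^2\le\|x\|_m^2+2\langle j(x),y\rangle+(m-1)\|y\|_m^2.
\end{equation}
Here $j(x)=\|x\|_m^{2-m}|x|^{m-2}x$ has dual norm $\|x\|_m$. The inequality holds because, by H\"older's inequality, the second derivative of $\tau\mapsto\|x+\tau y\|_m^2$ is at most $2(m-1)\|y\|_m^2$. It applies to $N$, since $N(u)=\|(1,\nabla u)\|_r$.

\section{Stability}\label{sec:stab}

The following inequality is that of \cite{LT} and \cite[Lemmas 3.1 and 3.2]{SST}, written for a general exponent. It holds on every bounded open set.

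\begin{lem}\label{lem:stab}
Assume (C), and let $\ell\ge\max\{s,2-s,\frac{sd}2\}$. For $u,v\in W^{1,\ell}_0(\Ocal)$,
\[
\int(\phi(\nabla u)-\phi(\nabla v))\cdot\nabla(u-v)\,dx\ge\frac{c\,\|u-v\|_H^2}{(1+\|\nabla u\|_\ell+\|\nabla v\|_\ell)^s}.
\]
\end{lem}

\begin{proof}
Let $w=u-v$, $b=1+|\nabla u|+|\nabla v|$ and $\frac1m=\frac12+\frac{s}{2\ell}$. Then $1\le m\le\ell$ and $\frac1m\le\frac12+\frac1d$. The inequalities of Sobolev and H\"older give
\[
\|w\|_H^2\le C\|\nabla w\|_m^2\le C\|b\|_\ell^s\int b^{-s}|\nabla w|^2\,dx.
\]
Now apply \eqref{eq:mono}.
\end{proof}

\begin{prop}\label{prop:contr}
Under Assumption \ref{assu}, the scheme \eqref{eq:scheme} satisfies, for $u,v\in E$,
\[
\Big(1+\frac{ch}{(1+\|Y^u_{k+1}\|_E+\|Y^v_{k+1}\|_E)^s}\Big)\|Y^u_{k+1}-Y^v_{k+1}\|_H\le\|Y^u_k-Y^v_k\|_H.
\]
\end{prop}

\begin{proof}
With $w_k=Y^u_k-Y^v_k$ we have $w_{k+1}+h(AY^u_{k+1}-AY^v_{k+1})=w_k$. Test with $w_{k+1}$ and use Lemma \ref{lem:stab} with $\ell=r$.
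\end{proof}

\section{Moment estimates}\label{sec:mom}

Assumption \ref{assu} is in force throughout this section. The first lemma says that a large gradient is strongly dissipated as long as the function itself stays bounded in some $L^q$. A related interpolation in one dimension appears in \cite{ESvRS} and \cite[Lemma 4.1]{SST}. In the borderline case $s=r=d=2$ we use an argument of Cabr\'e \cite{Cabre}, which bounds a function by the curvature of its level lines.

\begin{lem}\label{lem:key}
There are $q\in[2,\infty)$ and $N_0\ge1$ such that
\begin{equation}\label{eq:q}
E\subset L^q(\Ocal),\qquad q(2-\sigma)\ge\sigma d,
\end{equation}
and such that every solution $u$ of a smooth problem with $N(u)\ge N_0$ satisfies
\begin{equation}\label{eq:key}
\Dcal(u)\ge\frac{c\,N(u)^{r-1/2}}{(1+\|u\|_q)^2}.
\end{equation}
\end{lem}

\begin{proof}
Write $\omega,N,\Dcal$ for $\omega_u,N(u),\Dcal(u)$, and $Q=\|u\|_q$. Choose $N_0>1\vee|\Ocal|^{1/r}$ so large that $\int_\Ocal\omega^{r-2}\,dx\le CN^{r-2}\le\frac12N^r$ for $N\ge N_0$. Then
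\[
\tfrac12N^r\le\int\omega^{r-2}|\nabla u|^2\,dx=-\int_{\Ocal'}u\div(\omega^{r-2}\nabla u)\,dx\le C\int_{\Ocal'}|u|\,\omega^{r-2}|D^2u|\,dx.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:interp}
N^{2r}\le C\Dcal\int u^2\omega^{r-2+s}\,dx.
\end{equation}
By (D$_r$), one of the following three cases occurs.

\emph{Case 1: $s<2$.} Take $q=\frac{2r}{2-s}$. The condition $r\ge\frac{sd}2$ is equivalent to $\frac1q\ge\frac1r-\frac1d$, so $E\subset L^q$. If $s\le1$, then $q(2-\sigma)=2r\ge\sigma d$. If $s>1$, then $q\ge2r\ge d$. So \eqref{eq:q} holds. By H\"older's inequality, the integral in \eqref{eq:interp} is at most $Q^2N^{r-2+s}$. Hence $\Dcal\ge cN^{r+2-s}Q^{-2}$, which implies \eqref{eq:key}.

\emph{Case 2: $s=2$ and $r>d$.} For $s=2$, inequality \eqref{eq:interp} gives
\begin{equation}\label{eq:interp2}
N^r\le C\Dcal\|u\|_\infty^2.
\end{equation}
The Gagliardo--Nirenberg inequality reads $\|u\|_\infty\le CN^\vartheta Q^{1-\vartheta}$ with $\vartheta=\frac{d/q}{d/q+1-d/r}$. Take $q\ge2\vee d$ so large that $\vartheta\le\frac14$. Then \eqref{eq:q} holds, and $\|u\|_\infty^2\le CN^{1/2}(1+Q)^2$. Now \eqref{eq:key} follows from \eqref{eq:interp2}.

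\emph{Case 3: $s=r=d=2$.} Take $q=16$, which satisfies \eqref{eq:q}. Where $\nabla u\ne0$, let $\tg$ be a unit vector orthogonal to $\nabla u$ and put $u_{\tg\tg}=D^2u\,\tg\cdot\tg$. Elsewhere put $u_{\tg\tg}=0$. The second bound in \eqref{eq:eig} gives
\[
\int\omega^{-1}u_{\tg\tg}^2\,dx\le C\Dcal.
\]
By Sard's theorem, for a.e.\ $a\in(0,\|u\|_\infty)$ the set $\{|u|=a\}$ is a non-empty finite union of smooth closed curves. Their curvature has modulus $|u_{\tg\tg}|/|\nabla u|$, and each curve has total absolute curvature at least $2\pi$. For $a_0>0$, the coarea formula and the Cauchy--Schwarz inequality therefore give
\begin{align*}
2\pi(\|u\|_\infty-a_0)&\le\int_{\{|u|>a_0\}}|u_{\tg\tg}|\,dx\le C\Dcal^{1/2}\Big(\int_{\{|u|>a_0\}}\omega\,dx\Big)^{1/2}\\
&\le C\Dcal^{1/2}N^{1/2}\,|\{|u|>a_0\}|^{1/4}.
\end{align*}
Choose $a_0=QN^{1/4}$. By Chebyshev's inequality, $|\{|u|>a_0\}|\le N^{-4}$. Thus
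\[
\|u\|_\infty^2\le C(Q^2N^{1/2}+\Dcal/N).
\]
If $\Dcal\ge N^{3/2}$, then \eqref{eq:key} holds. Otherwise $\|u\|_\infty^2\le CN^{1/2}(1+Q)^2$, and \eqref{eq:key} follows from \eqref{eq:interp2}.
\end{proof}

Fix this $q$ from now on. Estimates in higher Lebesgue norms were used in \cite{GT16} to prove ergodicity in high dimensions. We need the following form.

\begin{lem}\label{lem:Lq}
There are $c_1>0$ and $K_0\ge1$ such that every solution of a smooth problem satisfies
\[
\|f\|_q\ge\|u\|_q+c_1h\,1_{\{\|u\|_q\ge K_0\}}.
\]
\end{lem}

\begin{proof}
Let $Q=\|u\|_q$. Testing \eqref{eq:smooth} with $|u|^{q-2}u$ gives
\[
\|f\|_qQ^{q-1}\ge Q^q+h(q-1)\int|u|^{q-2}\psi_n(|\nabla u|)|\nabla u|\,dx.
\]
In particular $\|f\|_q\ge Q$. Put $\bar p=2-\sigma$. By \eqref{eq:eig}, $\psi_n(\rho)\rho\ge c(\rho^{\bar p}-1)$.

Let $v=|u|^{(q-\sigma)/\bar p}$ and $m=q\bar p/(q-\sigma)$. By \eqref{eq:q}, $\frac1m=\frac1{\bar p}-\frac{\sigma}{q\bar p}\ge\frac1{\bar p}-\frac1d$. So Sobolev's inequality gives
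\[
\int|u|^{q-2}|\nabla u|^{\bar p}\,dx=c\|\nabla v\|_{\bar p}^{\bar p}\ge c\|v\|_m^{\bar p}=cQ^{q-\sigma}.
\]
Since $\int|u|^{q-2}\,dx\le CQ^{q-2}$, we obtain $\|f\|_q\ge Q+h(cQ^{1-\sigma}-C/Q)$ for $Q>0$. The claim follows because $\sigma\le1$.
\end{proof}

For $K\ge K_0$ define
\[
\theta(x):=(K^2+x^2)^{1/2},\qquad\Lcal(u):=\theta(N(u))+\theta(\|u\|_q).
\]
The functional $\Lcal$ is convex and continuous on $E$, and $\|u\|_E\le\Lcal(u)\le2K+C(1+\|u\|_E)$. A large $K$ will make the second-order effect of the noise small. For this it is essential that the speed $c_0$ below does not depend on $K$.

\begin{prop}\label{prop:lyap}
Let $c_0=c_1/2$. For every $K\ge K_0$ there is $R>0$ such that, for all $h>0$ and $f\in E$,
\begin{equation}\label{eq:lyap}
\Lcal(J_hf)+c_0h\,1_{\{\Lcal(J_hf)>R\}}\le\Lcal(f).
\end{equation}
\end{prop}

\begin{proof}
First let $u$ solve a smooth problem with datum $f$. By \eqref{eq:Ndec} and Lemma \ref{lem:Lq}, each of the two terms of $\Lcal(u)$ is at most the corresponding term of $\Lcal(f)$. Suppose that $\Lcal(u)>R$, and note that $\theta'\ge\frac12$ on $[K,\infty)$.

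If $\|u\|_q\ge K$, then $\theta(\|f\|_q)\ge\theta(\|u\|_q)+c_0h$ by Lemma \ref{lem:Lq}.

If $\|u\|_q<K$, then $N(u)>R-3K$. Take $R\ge3K+(K\vee N_0)$. By \eqref{eq:Ndec} and \eqref{eq:key},
\[
N(f)\ge N(u)+ch\,(R-3K)^{1/2}(1+K)^{-2}.
\]
For $R$ large enough, depending on $K$, the last term is at least $c_1h$. Then $\theta(N(f))\ge\theta(N(u))+c_0h$.

This proves \eqref{eq:lyap} for smooth problems. The function $x\mapsto x+c_0h1_{\{x>R\}}$ is non-decreasing and lower semicontinuous, and $\Lcal$ is weakly lower semicontinuous on $E$. So the general case follows from Lemma \ref{lem:res}.
\end{proof}

\begin{thm}\label{thm:mom}
There are $K,R,\eps,\kappa>0$ such that, for all $h\in(0,1]$, $u\in E$ and $n\ge1$,
\begin{gather}
\E\,e^{\eps\Lcal(Y^u_n)}\le e^{\eps\Lcal(u)}\vee2e^{\eps R},\label{eq:expmom}\\
\P\Big(\#\{1\le k\le n:\Lcal(Y^u_k)>R\}\ge\frac n4\Big)\le\exp\Big(\eps\Lcal(u)-\frac{\kappa nh}{8}\Big).\label{eq:occ}
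\end{gather}
\end{thm}

\begin{proof}
Apply \eqref{eq:2smooth} to both terms of $\Lcal$, and use $\sqrt{a^2+b}\le a+b/(2a)$ and $\theta\ge K$. For $y,\xi\in E$ this gives
\[
\Lcal(y+\xi)\le\Lcal(y)+\ell_y(\xi)+\frac{C_1}{K}\|\xi\|_E^2.
\]
Here $\ell_y\in E^*$ is the derivative of $\Lcal$ at $y$, we have $\|\ell_y\|_{E^*}\le C_1$, and $C_1$ does not depend on $K$.

The increment $\xi_k$ is independent of $\Fcal_{kh}$ and has the law of $\sqrt h\,BW_1$. In particular $\ell_y(\xi_k)$ is a centered Gaussian variable with variance at most $Ch$. By Fernique's theorem, $\E\exp(\eta\|BW_1\|_E^2)<\infty$ for some $\eta>0$. Jensen's inequality then gives $\E\exp(a\|BW_1\|_E^2)\le e^{Ca}$ for $0\le a\le\eta$. Hence, for $\eps\le\eta/(2C_1)$, the Cauchy--Schwarz inequality yields
\[
\E\exp\Big(\eps\ell_y(\xi_k)+\frac{\eps C_1}{K}\|\xi_k\|_E^2\Big)\le\exp\Big(C_2\,\eps h\Big(\eps+\frac1K\Big)\Big),
\]
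with $C_2$ independent of $y,K,\eps$ and $h$.

Fix $K$ large and $\eps$ small so that $C_2(\eps+1/K)\le c_0/8$. Then take $R$ from Proposition \ref{prop:lyap}, and put $\kappa=\eps c_0$ and $I_k=1_{\{\Lcal(Y^u_k)>R\}}$. By \eqref{eq:lyap},
\begin{equation}\label{eq:super}
\E\big[e^{\eps\Lcal(Y^u_{k+1})+\kappa hI_{k+1}}\,\big|\,\Fcal_{kh}\big]\le e^{\eps\Lcal(Y^u_k)+\kappa h/8}.
\end{equation}
Iteration gives $\E\exp(\kappa h\sum_{k=1}^nI_k)\le\exp(\eps\Lcal(u)+\kappa nh/8)$, and \eqref{eq:occ} follows by Markov's inequality.

Let $M_k=\E e^{\eps\Lcal(Y^u_k)}$. Since $\Lcal(Y^u_{k+1})\le R$ when $I_{k+1}=0$, inequality \eqref{eq:super} gives $e^{\kappa h}M_{k+1}\le e^{\kappa h/8}M_k+(e^{\kappa h}-1)e^{\eps R}$. Therefore
\[
M_{k+1}\le e^{-7\kappa h/8}M_k+(1-e^{-7\kappa h/8})\,2e^{\eps R},
\]
and \eqref{eq:expmom} follows by induction.
\end{proof}

\section{Decay estimate and examples}\label{sec:decay}

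Theorems \ref{thm:main} and \ref{thm:rough} both follow from the next criterion, in which $E$ is either $W^{1,r}_0(\Ocal)$ or $H$.

\begin{prop}\label{prop:crit}
Suppose that \eqref{eq:nonexp} holds, and that there are $\eps,\lambda_0,C_0>0$ such that
\begin{gather}
\sup_{t\ge0}\E\exp(\eps\|X^0_t\|_E)<\infty,\label{eq:a}\\
\P\big(\|X^u_t-X^v_t\|_H>e^{-\lambda_0t}\|u-v\|_H\big)\le e^{C_0(1+\|u\|_E+\|v\|_E)-\lambda_0t}\label{eq:b}
\end{gather}
for all $u,v\in E$ and $t>0$. Then (i)--(iii) of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}
Let $C_3=2C_0/\lambda_0$ and $\lambda=\min\{\lambda_0/4,\eps/(4C_3)\}$. If $t\ge C_3(1+\|u\|_E+\|v\|_E)$, the right side of \eqref{eq:b} is at most $e^{-\lambda_0t/2}$. Together with \eqref{eq:nonexp}, this gives the two inequalities in (ii), and also
\begin{equation}\label{eq:mth}
\E\|X^u_t-X^v_t\|_H^m\le2e^{-\lambda_0t/2}\|u-v\|_H^m,\qquad m\ge1.
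\end{equation}
The almost sure statement follows from the Borel--Cantelli lemma at integer times and \eqref{eq:nonexp}.

Let $M$ be the supremum in \eqref{eq:a}, and let $\nu$ be a probability measure with $\int e^{\eps\|v\|_E}\,\nu(dv)\le M$. Let $t\ge2C_3(1+\|u\|_E)$. We use \eqref{eq:mth} when $\|v\|_E\le t/(2C_3)$, and \eqref{eq:nonexp} otherwise. This gives
\begin{equation}\label{eq:Wm}
\begin{split}
\Wcal_m(P_t^*\delta_u,P_t^*\nu)^m&\le\int\E\|X^u_t-X^v_t\|_H^m\,\nu(dv)\\
&\le(Ct)^me^{-\lambda_0t/2}+C^m\int_{\{\|v\|_E>t/(2C_3)\}}\|v\|_E^m\,\nu(dv)\le C_m^me^{-\lambda t},
\end{split}
\end{equation}
where $C_m$ does not depend on $u$, $\nu$ or $t$.

Take $u=0$ and $\nu=P_\tau^*\delta_0$ with $\tau\ge0$ arbitrary. Then \eqref{eq:Wm} shows that $P_t^*\delta_0$ is Cauchy in $\Wcal_1$ as $t\to\infty$. Its limit $\mu$ is invariant by the Feller property, and $\int e^{\eps\|v\|_E}\,\mu(dv)\le M$ by lower semicontinuity. Taking $\nu=\mu$ in \eqref{eq:Wm} proves (iii).

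Since $E$ is dense in $H$, (iii) and \eqref{eq:nonexp} give $P_tf(u)\to\int f\,d\mu$ for every $u\in H$ and every bounded Lipschitz function $f$. Hence $P_t^*\nu\to\mu$ weakly for every probability measure $\nu$, and $\mu$ is the only invariant one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$ and let $h=t/n$ with $n$ large. The bound \eqref{eq:a} follows from \eqref{eq:expmom}, Lemma \ref{lem:conv} and Fatou's lemma.

Let $u,v\in E$. By \eqref{eq:occ}, outside an event of probability at most
\[
(e^{\eps\Lcal(u)}+e^{\eps\Lcal(v)})\,e^{-\kappa t/8},
\]
there are at least $n/2$ indices $k\in\{1,\dots,n\}$ for which both $\|Y^u_k\|_E\le R$ and $\|Y^v_k\|_E\le R$. Put $c_R=c(1+2R)^{-s}$, with $c$ from Proposition \ref{prop:contr}. Outside this event, and for $c_Rh\le1$, that proposition gives
\[
\|Y^u_n-Y^v_n\|_H\le(1+c_Rh)^{-n/2}\|u-v\|_H\le e^{-c_Rt/4}\|u-v\|_H.
\]
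Let $n\to\infty$. Lemma \ref{lem:conv} and the portmanteau theorem give \eqref{eq:b} with $\lambda_0=\min\{c_R/4,\kappa/8\}$. Now apply Proposition \ref{prop:crit}.
\end{proof}

\subsection{Singular $p$-Laplace equation}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
We have $\|u\|_H\le C_S\|\nabla u\|_p$ on $W^{1,p}_0(\Ocal)$. So the equation has a unique variational solution in the Gelfand triple $W^{1,p}_0\subset H\subset(W^{1,p}_0)^*$, this solution is Markov, and It\^o's formula holds for $\|X_t\|_H^2$ \cite[Chapter 4]{LR}. In particular \eqref{eq:nonexp} holds.

Let $K\ge1$, $b=\|B\|_{L_2(U,H)}$ and $c_0=(1+C_S)^{-1}$, and put
\[
\Lambda_t=(K^2+\|X^u_t\|_H^2)^{1/2},\qquad I_t=1_{\{\|\nabla X^u_t\|_p>K\}}.
\]
If $I_t=1$, then $\Lambda_t\le\|\nabla X^u_t\|_p/c_0$. If $I_t=0$, then $\Lambda_t\le K/c_0$. By It\^o's formula,
\[
d\Lambda_t\le\Big(-\frac{\|\nabla X^u_t\|_p^p}{\Lambda_t}+\frac{b^2}{2K}\Big)dt+dM_t\le\Big(-c_0I_t+\frac{b^2}{2K}\Big)dt+dM_t,
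\]
where $M$ is a continuous martingale with $d\langle M\rangle_t\le b^2\,dt$. Choose $K$ and $\eps$ with $\frac{b^2}{2K}+\frac{\eps b^2}{2}\le\frac{c_0}{8}$, and put $\kappa=\eps c_0$. Then
\[
\exp\Big(\kappa\int_0^tI_\tau\,d\tau\Big)\le e^{\eps\Lambda_0+\kappa t/8}\exp\Big(\eps M_t-\frac{\eps^2}{2}\langle M\rangle_t\Big),
\]
and the last factor has mean at most one. Hence
\begin{equation}\label{eq:occ2}
\P\Big(\int_0^tI_\tau\,d\tau\ge\frac t4\Big)\le e^{\eps\Lambda_0-\kappa t/8}.
\end{equation}
Moreover, the drift of $e^{\eps\Lambda_t}$ is at most
\[
\kappa(\tfrac18-I_t)e^{\eps\Lambda_t}\le-\tfrac78\kappa e^{\eps\Lambda_t}+\kappa e^{\eps K/c_0}.
\]
Applying this to $e^{7\kappa t/8}e^{\eps\Lambda_t}$, with localization and Fatou's lemma, gives \eqref{eq:a} for $E=H$.

Lemma \ref{lem:stab} applies with $s=2-p$ and $\ell=p$. For $w_t=X^u_t-X^v_t$ it gives
\[
\tfrac{d}{dt}\|w_t\|_H^2\le-c\,(1+\|\nabla X^u_t\|_p+\|\nabla X^v_t\|_p)^{p-2}\|w_t\|_H^2\quad\text{for a.e.\ }t.
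\]
Outside the events \eqref{eq:occ2} for $u$ and for $v$, both gradient norms are at most $K$ on at least half of $[0,t]$. This proves \eqref{eq:b}, and Proposition \ref{prop:crit} applies.
\end{proof}

\begin{cor}
Let $1<p<2$. The $\Wcal_m$-mixing time of the stochastic $p$-Laplace equation at accuracy $\eta$ is $O(\log(1/\eta))$ as $\eta\downarrow0$, for every $m\ge1$, in each of the following cases.
\begin{enumerate}
\item[(a)] $p\ge\frac{2d}{d+2}$, $B\in L_2(U,H)$ and $u\in H$.
\item[(b)] $d$ is arbitrary, $\Ocal$ is as in \eqref{eq:spde}, and the noise and $u$ lie in $W^{1,r}_0(\Ocal)$ with $r=2\vee\frac{(2-p)d}{2}$.
\end{enumerate}
\end{cor}

This answers the question on logarithmic mixing times in \cite{BT}. Case (b) removes the restriction on the dimension, and Theorem \ref{thm:sharp} shows that this cannot be done without additional regularity of the noise.

\subsection{Curve shortening flow}
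For $d=1$ and $\psi=\arctan$, Assumption \ref{assu} holds with $s=r=2$.

\begin{cor}
For every $B\in L_2(U,H^1_0(0,L))$, the stochastic curve shortening flow on $(0,L)$ satisfies (i)--(iii) of Theorem \ref{thm:main} with $E=H^1_0(0,L)$.
\end{cor}

The earlier results \cite{ESvRS,SST} give the rate $t^{-1/4}$ and a moment of order $\frac12$.

\subsection{Further examples}
Theorem \ref{thm:main} applies in every dimension to the shear-thinning law with $r=2\vee\frac{(2-p)d}2$, and to the logarithmic law with $r=2\vee\frac d2$.

\begin{rem}
The exponential moment also improves second-order moments. For $r=2$, \cite[Theorem 4.3]{SST} shows that $\int_\Ocal\omega_u^{-s}|D^2u|^2\,dx$ is $\mu$-integrable. By H\"older's inequality,
\[
\|D^2u\|_{4/(2+s)}\le\Big(\int_\Ocal\omega_u^{-s}|D^2u|^2\,dx\Big)^{1/2}\|\omega_u\|_2^{s/2}.
\]
With Theorem \ref{thm:main}(i), it follows that $\|D^2u\|_{4/(2+s)}$ has $\mu$-moments of every order below $2$, rather than only of order $s^*$. We do not improve the estimate of \cite{SST} at its largest spatial exponent.
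\end{rem}

\section{Optimality}\label{sec:opt}

The exponential rate is the best possible in the class (C), since this class contains the heat equation.

The exponential moment is also of the right order when $\psi$ is bounded and $B\ne0$, as for the curve shortening flow. To see this, choose $\zeta\in C_c^\infty(\Ocal)$ with $B^*\zeta\ne0$, and let $b=\|\psi\|_\infty\|\nabla\zeta\|_1$. Then $(X^u_1,\zeta)_H\ge(u,\zeta)_H-b+(BW_1,\zeta)_H$. By invariance, $S(a):=\int e^{a(u,\zeta)_H}\,\mu(du)$ satisfies
\[
S(a)\ge S(a)\exp\big(\tfrac12a^2\|B^*\zeta\|_U^2-ab\big),\qquad a>0.
\]
So $S(a)=\infty$ for large $a$.

It remains to treat the conditions on the dimension. Near a strong enough singularity of the noise coefficient, a local average of the solution behaves like a Brownian motion for a very long time. Its law therefore cannot be close to stationary.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
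Assume that $0\in\Ocal$. Let $g=|x|^{-\gamma}\chi$, where $\gamma>0$ and $\chi\in C_c^\infty(\Ocal)$ equals one near $0$. We treat two settings together:
\begin{itemize}
\item[(W)] $r\ge2$ and $\gamma<\frac dr-1$, so that $g\in W^{1,r}_0(\Ocal)$. Put $m=r$ and $\vartheta=\frac p2$.
\item[(L)] $\gamma<\frac d2$, so that $g\in L^2(\Ocal)$. Put $m=p$ and $\vartheta=\frac12$.
\end{itemize}
Fix $\zeta\in C_c^\infty(\R^d)$ with $\int|x|^{-\gamma}\zeta\,dx=1$, and let $\zeta_\rho(x)=\rho^{\gamma-d}\zeta(x/\rho)$. For small $\rho>0$,
\[
(g,\zeta_\rho)_H=1,\qquad\|\zeta_\rho\|_H=C\rho^{\gamma-d/2},\qquad\|\nabla\zeta_\rho\|_{m/(m-p+1)}=C\rho^\delta,
\]
where
\[
\delta:=\gamma-1-\frac{d(p-1)}{m}.
\]

\emph{Step 1.} Let $X=X^0$. We claim that, for $t\ge1$ and $\tau\le2t$,
\begin{equation}\label{eq:flux}
\E|(X_\tau,\zeta_\rho)_H-W_\tau|\le Ct^{1/2+\vartheta}\rho^\delta.
\end{equation}
If $g\in V$, the equation and H\"older's inequality give
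\begin{equation}\label{eq:flux2}
\E|(X_\tau,\zeta_\rho)_H-(g,\zeta_\rho)_HW_\tau|\le C\rho^\delta\,\E\int_0^\tau\|\nabla X_a\|_m^{p-1}\,da.
\end{equation}

In setting (W), \eqref{eq:res} and \eqref{eq:2smooth} give $\E N(Y^0_{k+1})^2\le\E N(Y^0_k)^2+(r-1)h\|g\|_E^2$. By Lemma \ref{lem:conv} and Fatou's lemma, $\E\|\nabla X_a\|_r^2\le C(1+a)$. None of these results uses (D$_r$). So the last expectation in \eqref{eq:flux2} is at most $Ct^{(p+1)/2}$, which proves \eqref{eq:flux}.

In setting (L), approximate $g$ in $H$ by $g_j\in V$. For the corresponding solutions $X^j$, It\^o's formula gives $2\,\E\int_0^\tau\|\nabla X^j_a\|_p^p\,da\le\tau\|g_j\|_H^2$. So the right side of \eqref{eq:flux2} is at most $Ct\rho^\delta$, uniformly in $j$. By Theorem \ref{thm:ex}, \eqref{eq:flux} follows as $j\to\infty$.

\emph{Step 2.} Suppose that $\delta>0$. Put $\rho=\eta t^{-\vartheta/\delta}$, where $\eta>0$ is fixed and so small that the right side of \eqref{eq:flux} is at most $\sqrt t/20$. Define
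\[
F_t(u):=\cos\big(t^{-1/2}(u,\zeta_\rho)_H\big).
\]
Since $\E\cos(t^{-1/2}W_\tau)=e^{-\tau/(2t)}$, we obtain for large $t$
\begin{equation}\label{eq:gap}
P_tF_t(0)-P_{2t}F_t(0)\ge e^{-1/2}-e^{-1}-\tfrac1{10}>\tfrac1{10}.
\end{equation}
The Lipschitz constant of $F_t$ is at most $Ct^{\alpha_0}$, where
\[
\alpha_0:=\frac{(d-2\gamma)\vartheta}{2\delta}-\frac12.
\]
Hence $\Wcal_1(P_t^*\delta_0,P_{2t}^*\delta_0)\ge ct^{-\alpha_0}$. In setting (W), we can choose $\gamma$ with $\delta>0$ exactly when $1+\frac{d(p-1)}{r}<\frac dr-1$, that is, when $r<\frac{(2-p)d}{2}$. This proves (i), with $\alpha=\alpha_0\vee1$.

\emph{Step 3.} Suppose that $\delta>(d-2\gamma)\vartheta$, so that $\delta>0$ and $\alpha_0<0$. If $\mu$ were an invariant probability measure, \eqref{eq:nonexp} would give, for every $\tau$,
\[
\Big|P_\tau F_t(0)-\int F_t\,d\mu\Big|\le\int\min\{2,Ct^{\alpha_0}\|v\|_H\}\,\mu(dv).
\]
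The right side tends to zero as $t\to\infty$, which contradicts \eqref{eq:gap}.

It remains to choose $\gamma$. In setting (L), as $\gamma\uparrow\frac d2$, the condition $\delta>(d-2\gamma)\vartheta$ becomes $\frac dp-\frac d2-1>0$, that is, $p<\frac{2d}{d+2}$. In setting (W) with $r=2$, as $\gamma\uparrow\frac d2-1$, it becomes $\frac{(2-p)d}{2}-2>p$, that is, $p<\frac{2d-4}{d+2}$. This proves (ii).
\end{proof}

We have proved sharpness of (D$_r$) only for the $p$-Laplace equation. For $s=2$ and $d\ge3$, we do not know whether the endpoint $r=d$ is admissible.

\begin{thebibliography}{99}

\bibitem{BT} G. Barrera and J. M. T\"olle, \emph{Mixing times for the stochastic $p$-Laplace equation}, arXiv:2602.00853 (2026).

\bibitem{Cabre} X. Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up to dimension 4}, Comm. Pure Appl. Math. 63 (2010), 1362--1380.

\bibitem{CM} A. Cianchi and V. G. Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

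\bibitem{DPZ} G. Da Prato and J. Zabczyk, \emph{Ergodicity for infinite dimensional systems}, Cambridge University Press, 1996.

\bibitem{ESvR} A. Es-Sarhir and M.-K. von Renesse, \emph{Ergodicity of stochastic curve shortening flow in the plane}, SIAM J. Math. Anal. 44 (2012), 224--244.

\bibitem{ESvRS} A. Es-Sarhir, M.-K. von Renesse and W. Stannat, \emph{Estimates for the ergodic measure and polynomial stability of plane stochastic curve shortening flow}, NoDEA 19 (2012), 663--675.

\bibitem{GT14} B. Gess and J. M. T\"olle, \emph{Multi-valued, singular stochastic evolution inclusions}, J. Math. Pures Appl. 101 (2014), 789--827.

\bibitem{GT16} B. Gess and J. M. T\"olle, \emph{Ergodicity and local limits for stochastic local and nonlocal $p$-Laplace equations}, SIAM J. Math. Anal. 48 (2016), 4094--4125.

\bibitem{GiT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

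\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011), 223--259.

\bibitem{Hajek} B. Hajek, \emph{Hitting-time and occupation-time bounds implied by drift analysis with applications}, Adv. in Appl. Probab. 14 (1982), 502--525.

\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic partial differential equations: an introduction}, Springer, 2015.

\bibitem{LT} W. Liu and J. M. T\"olle, \emph{Existence and uniqueness of invariant measures for stochastic evolution equations with weakly dissipative drifts}, Electron. Commun. Probab. 16 (2011), 447--457.

\bibitem{SST} F. Seib, W. Stannat and J. M. T\"olle, \emph{Stability and moment estimates for the stochastic singular $\Phi$-Laplace equation}, J. Differential Equations 377 (2023), 663--693; arXiv:2103.03194.

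\bibitem{Sri} S. S. Sritharan, \emph{Stochastic analysis and control of geometric evolutions}, arXiv:2612.00665 (2026).

\bibitem{Wang} F.-Y. Wang, \emph{Exponential convergence of non-linear monotone SPDEs}, Discrete Contin. Dyn. Syst. 35 (2015), 5239--5253.

\end{thebibliography}
\end{document}
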